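\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{{\cal P}}
\newcommand{\cH}{{\cal H}}
\begin{document}
\title{Defect Turbulence with Fluctuating Topological Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present exact results for the number of defects in an open region of
a defect turbulent pattern, counting positive and negative defects
separately. For the standard gain and loss rates we prove two-sided
bounds on the variance which hold for all rate constants, and we obtain
the joint distribution explicitly for absorbing boundaries. The variance
always exceeds $3/4$ of the mean, and in a homogeneous state the
distribution is exactly Poisson. These rates alone therefore cannot
produce the narrow modified Poisson distribution used to describe
experiments. When the boundary rates respond to the enclosed charge, we
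derive the exact joint distribution for a homogeneous region without
assuming detailed balance. It interpolates between the Poisson and
squared Poisson distributions, and the variance of the total defect
number exceeds its mean by at most one.
\end{abstract}
\maketitle

Many patterns driven out of equilibrium lose their order through point
defects which appear in pairs, wander, and disappear again
\cite{Coullet}. This state, defect turbulence, occurs in liquid crystals
\cite{Rehberg}, thermal convection \cite{DB}, surface reactions
\cite{Beta}, and models of cardiac tissue \cite{Vidmar}. Its simplest
signature is the probability distribution function (PDF) of the number
of defects in the field of view, and one would like to know what this
PDF reveals about the dynamics.

Gil {\it et al.} \cite{Gil} found a squared Poisson distribution for a
periodic system, where the numbers $N_\pm$ of positive and negative
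defects are equal. Daniels and Bodenschatz \cite{DB,DB2} measured the
rates at which defects are created, annihilated, and carried across the
boundary of an open region. Replacing the annihilation rate $A_0N_+N_-$
by $A_0N^2$, they obtained the modified Poisson distribution
\begin{equation}
\cP_{\alpha,\beta}(N)\propto\frac{\alpha^N}{N!\,\Gamma(1+\beta+N)},
\label{e_mp}
\end{equation}
which described their data with $\beta\approx3$. They pointed out that a
full treatment requires both $N_+$ and $N_-$, and that the boundary
rates depend weakly on the net charge. Later work added induced
nucleation \cite{Young,Krefting}, noise \cite{Wang}, short-range
correlations \cite{Beta}, and filaments \cite{Davidsen}, but to our
knowledge kept a single counting variable. The two-variable problem
without pair creation also arises in gene regulation, where it has been
treated variationally \cite{Platini}. For given rate constants its
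moments can be bounded numerically \cite{Kuntz}.

In this Letter, we treat the two signs together, with no closure or
expansion in system size. We first keep the standard rates and determine
the variance up to a bounded parameter (Eqn.~\ref{e_main}), as well as
the whole PDF when no defects enter (Eqn.~\ref{e_thin}). These results
show that the replacement of $N_+N_-$ by $N^2$ changes the width of the
PDF at leading order. We then include the dependence on charge and derive
the PDF for a homogeneous region (Eqn.~\ref{e_joint}). It recovers the
width of Eqn.~\ref{e_mp} by a different mechanism and gives a test with
no adjustable parameter (Eqn.~\ref{e_test}).

Let $Q=N_+-N_-$ be the enclosed charge. We take the rates of pair
creation, pair annihilation, entering, and leaving to be
\begin{equation}
\begin{aligned}
C&=C_0, & E_\pm&=E_0\,e^{\mp\kappa_EQ},\\
A&=A_0N_+N_-,\quad & L_\pm&=L_0N_\pm e^{\pm\kappa_LQ},
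\end{aligned}
\label{e_rates}
\end{equation}
with $A_0,L_0>0$ and $C_0+E_0>0$. The standard rates have
$\kappa_E=\kappa_L=0$. Positive values model the observation \cite{DB}
that defects of the majority sign enter less readily and leave more
readily. A rate here is the number of events out of a state
$(N_+,N_-)$ per unit time spent in it. We use only that the total event
rate is finite and that the flows into and out of each state are equal,
so the dynamics need not be Markovian. We write
\[
c=C_0/A_0,\quad \lambda=E_0/L_0,\quad \beta=L_0/A_0,
\]
and $\delta=c-\lambda^2$. In Eqn.~\ref{e_mp}, $\alpha=c+\beta\lambda$.

Consider first the standard rates, and let $m$ and $\sigma^2$ be the mean
and variance of $N_\pm$. We will show that $m-\lambda$, which measures
the net outflow of defects, has the sign of $\delta$. For $\delta=0$ the
counts are independent and Poisson, as is known for reactions in
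equilibrium \cite{ACK}. For all other rate constants,
\begin{equation}
\frac{\sigma^2}{m}=1-\frac{m-\lambda}{2(2m+\beta+k)},
\quad \frac{m-\lambda}{4m}\le k<1,
\label{e_main}
\end{equation}
with $2m+\beta+k>0$. Dropping $k$ gives the form obtained in the linear
noise approximation \cite{vanKampen}; Eqn.~\ref{e_main} bounds the
correction at every defect density.

To derive this, note that the flow from $N_+=N$ to $N+1$ equals the
reverse flow. Hence $\beta(N+1)\cP(N+1)\le\alpha\cP(N)$, and likewise
for $N_-$. The generating function $G=\av{x^{N_+}y^{N_-}}$ is therefore
entire, and stationarity reads
\begin{multline*}
(1-xy)(G_{xy}-cG)+\beta(1-x)(G_x-\lambda G)\\
+\beta(1-y)(G_y-\lambda G)=0.
\end{multline*}
We restrict this equation to complex conjugate arguments $y=\bar x$ in
the disc $|x|\le1$, inside which it is elliptic. With $x=1-s+iv$ and
$R=1-|x|^2=2s-s^2-v^2$, it becomes $\cH G=0$, where
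\begin{equation}
\cH=R\left(\tfrac14\nabla^2-c\right)
-\beta\,(s\partial_s+v\partial_v+2\lambda s).
\label{e_H}
\end{equation}
On the rim $R=0$, and $-(s\partial_s+v\partial_v)$ is a derivative along
the chord toward $x=1$.

This operator obeys a maximum principle of the usual kind \cite{PW}:
{\it if $\psi$ is real, $\cH\psi\ge0$ on the closed disc, and $\psi=0$ at
$x=1$, then $\psi\le0$.} Indeed, for $\epsilon>0$ we have
$\cH(\psi-\epsilon s)\ge\epsilon\beta s$, which is positive except at
$x=1$. At a positive maximum of $\psi-\epsilon s$, inside the disc or on
the rim, Eqn.~\ref{e_H} would give a nonpositive value. Thus
$\psi\le\epsilon s$ for every $\epsilon$.

Applied to $\pm\,{\rm Im}\,G$, the principle shows that $G$ is real on the
disc, so the PDF is symmetric in $N_\pm$. Since $G=1-2ms+O(s^2)$ on the
real axis, it also bounds the mean. For a trial function with
$F=1-2as+O(s^2)$ on that axis,
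\begin{equation}
\cH F\ge0\Rightarrow m\le a,\qquad \cH F\le0\Rightarrow m\ge a.
\label{e_comp}
\end{equation}

The mean in turn fixes the variance. Stationarity of $\av{N_+}$ and
$\av{Q^2}$ gives $\av{N_+N_-}=c-\beta(m-\lambda)$ and
$\av{Q^2}=m+\lambda$. Using $\av{N_+^2}=\av{N_+N_-}+\av{Q^2}/2$, we get
\begin{equation}
c=m^2+(\beta+\tfrac12)(m-\lambda)+\sigma^2-m.
\label{e_mom}
\end{equation}
The equality in Eqn.~\ref{e_main} is thus the same as $c=\Psi_k(m)$,
where
\begin{equation}
\Psi_k(a)=a^2+(a-\lambda)
\left[\beta+\frac12-\frac{a}{2(2a+\beta+k)}\right].
\label{e_psi}
\end{equation}
For $a,k\ge0$, differentiation gives
$\Psi_k'\ge2a+\beta+\frac12-\frac14-\frac1{16}>2a+\beta$.

The upper bound on $k$ comes from a trial function built on the distance
$r=|1+x|$. Put $B=2\beta+\frac12$ and define the entire function
$g=\sum g_jr^j$ by $g_{-1}=0$, $g_0=1$, and
\begin{equation}
(j+1)(j+2B)\,g_{j+1}=4B\lambda g_j+4c\,g_{j-1}.
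\label{e_series}
\end{equation}
Then $M=g'/2g$ is positive for $r>0$, has $M(0)=\lambda$, and solves
\begin{equation}
\tfrac12M'+M^2+B(M-\lambda)/r=c.
\label{e_ric}
\end{equation}
Take $\ln F_1=-2\lambda s-2\int_r^2(M-\lambda)\,dr$. From
$(s\partial_s+v\partial_v)r=-R/r$, $\partial_sr=-(2-s)/r$, and
Eqn.~\ref{e_ric}, we find
\begin{equation}
\cH F_1=-2\lambda R\left(1-\frac{2-s}{r}\right)(M-\lambda)F_1,
\label{e_F1}
\end{equation}
where $2-s\le r$.

We need the signs of $u_1=M-\lambda$, $u_2=rM'$, $u_3=u_1-u_2$, and
$u_4=(B+\frac32)u_3-2rMu_2$. All four vanish at $r=0$, and
Eqn.~\ref{e_ric} and its derivative give
\begin{align*}
ru_1'+[2B+2r(M+\lambda)]u_1&=2r\delta,\\
ru_2'+(4\beta+4rM)u_2&=2Bu_1,\\
ru_3'+2Bu_3&=4rMu_2,\\
ru_4'+(2B+4rM)u_4&=2r(M-u_2)u_2+6rMu_3.
\end{align*}
If $ru'+pu>0$ for $r>0$, with $p\ge0$ and $u(0)=0$, then $u>0$.
Otherwise $u$ would be negative and increasing on some interval
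$(0,r_0)$. Hence $u_1$, $u_2$, and $u_3$ in turn have the sign of
$\delta$. So does $u_4$, because $M-u_2=\lambda+u_3$ is positive for
either sign.

By Eqns.~\ref{e_comp} and \ref{e_F1}, $m\ge M(2)>\lambda$ for $\delta>0$
and $m\le M(2)<\lambda$ for $\delta<0$. For $\delta=0$ we have
$G=e^{-2\lambda s}$, the Poisson case. At $r=2$, Eqn.~\ref{e_ric} can be
written as
\[
\Psi_1(M)-c=\frac{u_4}{8(2M+\beta+1)}.
\]
Since $\Psi_1$ is increasing, $\Psi_1(m)-c$ also has the sign of $\delta$.
Inserting Eqn.~\ref{e_mom} and dividing by $m(m-\lambda)$ gives
\[
\frac{m-\sigma^2}{m(m-\lambda)}>\frac{1}{2(2m+\beta+1)}.
\]
The equality in Eqn.~\ref{e_main} therefore holds for a unique $k$, with
$-2m-\beta<k<1$.

The lower bound $k\ge k_0\equiv(m-\lambda)/4m$ requires a second trial
function. For $a>0$ with $d=a-\lambda\ne0$, set
\[
\omega=\frac{d}{2a},\quad
\gamma=\frac{ad}{2a+\beta+\omega/2},\quad
b=\frac d2-\gamma.
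\]
Then $2ab=\gamma(\beta+\omega/2)$ and
$\Psi_{\omega/2}(a)=a^2+B\omega a+b/2$. Define $\rho$ and $t$ by
$\rho=1-\omega t=|1-\omega+\omega x|$. Because $\omega\le\frac12$, we have
$0\le t\le2$ on the disc and $t=s$ on the real axis. Moreover
$|\nabla t|=1$, $\nabla^2t=-\omega/\rho$, and
\[
\rho\,(s\partial_s+v\partial_v)t=\lambda s/a+\omega R.
\]
For $\ln F_2=-2at+bt^2$, using $a-bt=a\rho+\gamma t$, we obtain
\begin{multline*}
\frac{\cH F_2}{F_2}=R\left[(a-bt)^2+\frac b2
+B\omega\Big(a+\frac{\gamma t}{\rho}\Big)-c\right]\\
+\frac{2\beta\lambda\gamma st}{a\rho}.
\end{multline*}
Now write $s=R/(2-t)+w$. Here $w\ge0$, because
$\omega(2-t)w=(s-t)(1+\rho)$ and $\omega(s-t)=\rho-(1-\omega s)\ge0$.
With $\lambda/a=1-2\omega$, the terms combine to
\begin{gather}
\frac{\cH F_2}{F_2}=R\left[\Psi_{\omega/2}(a)-c+t^2W\right]
+\frac{2\beta\lambda\gamma wt}{a\rho},\label{e_F2}\\
W=b^2+\gamma\left(\frac{\omega^2}{2\rho}+\frac{\beta}{2-t}\right).\nonumber
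\end{gather}
At the remaining point $t=2$, which is $x=-1$ on the rim, the chord
derivative gives $\cH F_2=8\beta\gamma F_2$.

Suppose that $k<k_0$ and $\delta>0$. Then $\Psi_{k_0}(m)>c$, so
$\Psi_{\omega/2}(a)>c$ for $a$ slightly below $m$. Since $\gamma>0$,
every term in Eqn.~\ref{e_F2} is nonnegative. Eqn.~\ref{e_comp} gives
$m\le a$, a contradiction.

For $\delta<0$ we first use $F=e^{-2as}$ with $a<\lambda$. Since
$R\le2s$, it satisfies $\cH F\le R(a^2+\beta d-c)F$. It follows that
$c\le m^2+\beta(m-\lambda)$, or else an $a$ slightly above $m$ would
violate Eqn.~\ref{e_comp}. Consequently $\beta+k\ge-m$ and
$\beta(\lambda-m)\le m^2$. Now suppose that $k<k_0$. For $a$ slightly
above $m$ we then have
\[
\Psi_{\omega/2}(a)<c,\quad \beta+\omega/2>-a,\quad \beta|d|\le a^2,
\]
and so $d<\gamma<0$. It remains to check that $W\le0$.

If $\beta+\omega/2\ge0$, then $|b|\le|\gamma|\beta/2a$. Hence
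$b^2\le|\gamma|\beta/4$ and $W\le0$. If $\beta+\omega/2<0$, then
$0<b\le|\gamma\omega|/4a$ and $b<|d|/2$. For $t\le a/b$ this gives
$b\rho\le b+a|\omega|\le2a|\omega|$, so that
$b^2\rho\le|\gamma|\omega^2/2$ and again $W\le0$. For $t>a/b$ we hold
$F_2$ at its minimum value, and a positive constant has $\cH F\le0$. The
maximum principle survives the junction: a maximum of
$G-F_2-\epsilon s$ there is also a maximum when the original, larger
$F_2$ is used. In both cases Eqn.~\ref{e_comp} gives $m\ge a$, a
contradiction. This completes the proof of Eqn.~\ref{e_main}.

When there is a net outflow, these bounds are very tight. The difference
$\Psi_1(m)-\Psi_0(m)$ is then less than $1/8$, so Eqn.~\ref{e_main} gives
$\sigma^2$ in terms of $m$ to within $1/8$, however large or small the
region. The mean itself lies below the root $a$ of $\Psi_0(a)=c$ by less
than $1/[8(2m+\beta)]$.

For an absorbing boundary, $\lambda=0$, the right side of
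Eqn.~\ref{e_F1} vanishes and $G=g(r)/g(2)$ exactly. Summing
Eqn.~\ref{e_series} with $r^2=(1+x)(1+y)$ yields
\begin{equation}
\cP(N_+,N_-)=\sum_n\frac{\cP_{4c,2\beta}(n)}{4^n}
\binom{n}{N_+}\binom{n}{N_-}.
\label{e_thin}
\end{equation}
The counts behave as if $n$ pairs were drawn from a modified Poisson
distribution and each defect were then kept with probability $\frac12$.
The PDF for one sign is
\begin{equation}
\cP(N)=\frac{2^\beta(2c)^{N/2}\,I_{N+2\beta}(2\sqrt{2c})}
{N!\;I_{2\beta}(4\sqrt c)},
\end{equation}
with $I_\nu$ a modified Bessel function. This state does not satisfy
detailed balance. Bessel solutions of this type are classical for a
single species which annihilates in pairs \cite{Stockmayer}.

We can now compare with the one-variable theory. Eqn.~\ref{e_main} shows
that the PDF is narrower than Poisson exactly when more defects leave
than enter, and that for all rate constants
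\begin{equation}
\sigma^2>\tfrac34\,m.
\label{e_34}
\end{equation}
The constant is approached for $\lambda=0$ and $c\to\infty$. On the other
hand, Eqn.~\ref{e_thin} gives $\av n=2m$ and
${\rm Var}\,n=4\sigma^2-2m$. Combining this with Eqn.~\ref{e_main} and
renaming the parameters, we see that Eqn.~\ref{e_mp} with mean $m$ has
\begin{equation}
\frac{\sigma^2}{m}=1-\frac{m}{2m+\beta+2k},\qquad \tfrac14\le k<1.
\label{e_mpvar}
\end{equation}
This violates Eqn.~\ref{e_34} whenever $m\ge1+\beta/2$, or $m\ge2.5$ for
$\beta=3$. No choice of the four standard rate constants produces such a
distribution.

The conflict is sharper for a subregion of a statistically homogeneous
pattern. There the mean defect current is uniform, so its net flux
through a closed boundary vanishes even if the pattern drifts. Creation
and annihilation must then balance:
\begin{equation}
J\equiv C_0-A_0\av{N_+N_-}=0.
\label{e_J}
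\end{equation}
For the standard rates this means $m=\lambda$, hence $\delta=0$ and
Poisson statistics, which the data of Ref.~\cite{DB} do not follow. The
observed narrowing must come from something these rates omit.

We therefore restore the dependence on charge, with $C_0,E_0>0$ and
$\kappa=\kappa_E+\kappa_L\ge0$. Any stationary PDF for Eqn.~\ref{e_rates}
which satisfies Eqn.~\ref{e_J} is the {\it screened} Poisson distribution
\begin{equation}
\cP(N_+,N_-)\propto\frac{z^{N_++N_-}}{N_+!\,N_-!}\,e^{-\kappa Q^2/2},
\qquad z=\sqrt c.
\label{e_joint}
\end{equation}
It is Poisson for $\kappa=0$ and squared Poisson for $\kappa\to\infty$.
Such weights are familiar from equilibrium ensembles of charged gases
\cite{Begun}. Here the weight is forced by the single condition $J=0$.

The proof uses Schnakenberg's entropy production \cite{Schnakenberg}. Let
$\Pi$ be the weight in Eqn.~\ref{e_joint}, but with
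$z=\lambda e^{(\kappa_E-\kappa_L)/2}$. All states communicate, so
$\phi=\ln(\cP/\Pi)$ is finite. For each link between two states, let $j$
be the flow which adds defects, $\bar\jmath$ the reverse flow, and
$\Delta\phi$ the drop in $\phi$ along $j$. Eqn.~\ref{e_rates} gives
$\ln(j/\bar\jmath)=\Delta\phi$ on boundary links and
$\ln(j/\bar\jmath)=\Delta\phi+\ln(c/z^2)$ on pair links.

Truncating $\phi$ at $\pm T$ multiplies each $\Delta\phi$ by a factor
$\tau\in[0,1]$ which tends to 1 as $T\to\infty$. Stationarity of the
truncated function gives $\sum\tau(j-\bar\jmath)\Delta\phi=0$, that is,
\[
\sum_{\rm all}\tau\,(j-\bar\jmath)\ln\frac{j}{\bar\jmath}
=\ln\frac{c}{z^2}\sum_{\rm pair}\tau\,(j-\bar\jmath).
\]
The total event rate is finite, so the right side tends to
$J\ln(c/z^2)=0$. Every term on the left is nonnegative, and therefore
$j=\bar\jmath$ on every link. The boundary links then make $\phi$
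constant, and the pair links give $z^2=c$. Conversely, $\Pi$ balances
every link when $z^2=c$. Within this model, the time-reversal symmetry
found in Refs.~\cite{DB,DB2} is a consequence of homogeneity.

For every $z$ and $\kappa$, the screened distribution obeys
\begin{equation}
0\le\sigma^2-\frac m2-\frac{\av{Q^2}}4\le\frac14.
\label{e_test}
\end{equation}
Since $4\sigma^2={\rm Var}\,S+\av{Q^2}$ for the total number $S=N_++N_-$,
this says that $\av S\le{\rm Var}\,S\le\av S+1$.

The case $\kappa=0$ is immediate. For $\kappa>0$ we write
$e^{-\kappa Q^2/2}$ as a Fourier coefficient of
\[
\nu(\theta)=\prod_{l\ge1}(1-q^{2l})(1+2q^{2l-1}\cos\theta+q^{4l-2}),
\]
with $q=e^{-\kappa/2}$ (Jacobi's triple product). This function is even,
positive, and decreasing on $[0,\pi]$. The generating function becomes a
Poisson mixture with complex means \cite{GC},
\begin{equation}
G=\big\langle\exp[ze^{i\theta}(x-1)+ze^{-i\theta}(y-1)]\big\rangle_\theta.
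\label{e_circle}
\end{equation}
The average has weight $\nu e^{-Y}$, where $Y=K(1-\cos\theta)$ and
$K=2z$. Setting $x=y$ gives $\av S=K-\av Y$ and
${\rm Var}\,S=\av S+{\rm Var}\,Y$, which proves the lower bound.

For the upper bound it suffices to show $\av{Y(Y-2)}\le0$, since then
${\rm Var}\,Y\le2\av Y-\av Y^2\le1$. For $K\le1$ this is clear. For $K>1$,
$Y(Y-2)$ changes sign once on $[0,\pi]$, from negative to positive.
Replacing the decreasing function $\nu$ by its value at that point can
only increase $\int Y(Y-2)\,\nu e^{-Y}d\theta$. For constant $\nu$,
\[
\av{Y(Y-2)}=-K(2K-1)(h-h_0),
\]
where $h=I_1(K)/I_0(K)$ and $h_0=1-1/(2K-1)$. The identity
$h'=1-h/K-h^2$ gives
\[
(h-h_0)'+\Big(\frac1K+h+h_0\Big)(h-h_0)=\frac{K-2}{K(2K-1)^2}.
\]
Multiplied by its positive integrating factor, $h-h_0$ is thus smallest
at $K=2$. There $h=0.697\ldots$ exceeds $h_0=2/3$. Hence $h>h_0$ for all
$K>1$, which proves Eqn.~\ref{e_test}.

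Finally, let $z\to\infty$ at fixed $\kappa z>0$. The argument above gives
$\av Y\le2$, so $m/z\to1$. Eqn.~\ref{e_circle} gives
$\av{Q^2}=2m-4z^2\av{\sin^2\theta}$. Since $\nu$ is a periodized
Gaussian, we may average over the whole line with weight
$e^{-Y-\theta^2/2\kappa}$. Rescaling $\theta$ by $\sqrt z$ and using
dominated convergence, we find
$z\av{\sin^2\theta}\to\kappa z/(1+2\kappa z)$, and so
\begin{equation}
\frac{\av{Q^2}}{m}\simeq\frac{2}{1+2\kappa m},\qquad
\frac{\sigma^2}{m}\simeq1-\frac{m}{2m+1/\kappa}.
\label{e_limit}
\end{equation}
The second relation is the large-$m$ form of Eqn.~\ref{e_mpvar} with
$\beta$ replaced by $1/\kappa$. The screened distribution can therefore
reproduce the modified Poisson width, but that width is set by the
response of the boundary rates to charge and does not depend on
$L_0/A_0$. As a rough estimate, $\beta\approx3$ corresponds to
$\kappa\approx1/3$.

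In summary, the standard gain and loss rates, applied to both signs of
defect, give a variance above $3/4$ of the mean in any open region and
Poisson statistics in a homogeneous one. For general rate constants we
have bounded the mean and variance; the full PDF is explicit for
absorbing boundaries and for homogeneous regions.

Boundary rates which oppose the enclosed charge produce a narrower PDF,
the screened Poisson distribution. Its derivation takes the pair rates of
Eqn.~\ref{e_rates} as exact, and so omits the weak decrease of $C$ with
$N_\pm$ seen in Ref.~\cite{DB}. We have not compared it with data.
Eqn.~\ref{e_test} can be checked from snapshots alone, using number and
charge histograms such as those of Refs.~\cite{DB,DB2}.

\end{document}
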